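# Embeddings of $H_p^\omega$ into classes of generalized bounded variation for an arbitrary modulus of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lind characterized the embedding $\mathrm{Lip}(\alpha;p)\subset\Lambda BV$. We give an explicit criterion for $H_p^\omega\subset\Lambda BV$ with no restriction on the modulus of continuity $\omega$ or on $\Lambda$, and we find the norm of the embedding up to constants independent of both. We also settle the embedding problem for all Waterman–Shiba classes and all convex Young classes. The proofs rest on an exact description of the sequences of increments of functions in $H_p^\omega$.

## 1. Known results and new results

Throughout, $1<p<\infty$, $p'=p/(p-1)$, and functions are real and 1-periodic. A *family* is a finite or countable sequence of nonoverlapping, nondegenerate intervals in a period. For $I=[a,b]$ put $f(I)=f(b)-f(a)$.

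Let $\Lambda=(\lambda_j)$ be positive and nondecreasing, and let $q\ge1$. Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and vanish exactly at $0$. Taking suprema over families, set
$$v_{\Lambda,q}(f)=\sup\Big(\sum_j\frac{|f(I_j)|^q}{\lambda_j}\Big)^{1/q},\qquad v_\Phi(f)=\sup\sum_j\Phi(|f(I_j)|).$$
The Waterman–Shiba class $\Lambda BV^{(q)}$ is defined by $v_{\Lambda,q}(f)<\infty$, and $\Lambda BV=\Lambda BV^{(1)}$. The Young class $V_\Phi$ consists of the $f$ with $v_\Phi(cf)<\infty$ for some $c>0$.

Let $\omega(f;t)_p=\sup_{0\le h\le t}\|f(\cdot+h)-f\|_p$. For a modulus of continuity $\omega\not\equiv0$, the class $H_p^\omega$ consists of the $f\in L^p$ with
$$\|f\|_\omega=\sup_{0<t\le1}\omega(f;t)_p/\omega(t)<\infty .$$
The least concave majorant of $\omega$ lies between $\omega$ and $2\omega$ (Stechkin's lemma). We therefore take $\omega$ concave, without loss of generality. Inclusions are understood up to modification on a null set. Put
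$$\Omega(t)=\int_0^t\frac{\omega(s)}{s^{1+1/p}}\,ds,\qquad \kappa(t)=1-\frac{t\omega'(t)}{\omega(t)}\in[0,1].$$

### Previous work

Disproving a conjecture of Wang [10], Lind [5] proved the following. If $1/p<\alpha<1$ and $1/r=\alpha-1/p$, then $\mathrm{Lip}(\alpha;p)=H_p^{t^\alpha}$ is contained in $\Lambda BV$ if and only if
$$\sum_{n\ge0}\Big(\sum_{k=2^n}^{2^{n+1}}(k^{\alpha-1/p}\lambda_k)^{-p'}\Big)^{r'/p'}<\infty. \tag{1}$$
The strongest later result I know of is Wang's extension [11] to $H_p^\omega\subset\Lambda BV$, under an additional restriction on $\omega$. I cite [11] from memory and have not been able to check the exact form of that restriction. The uniform case $p=\infty$ was studied by Medvedeva [7].

Terehin [9] proved that $\sum|f(I_j)|^p\le C_p\|f\|_\omega^p\,\Omega(\delta)^p$ for continuous $f$ when all $|I_j|\le\delta$. Kolyada and Lind [4] refined this estimate and proved its sharpness. Embeddings of Besov spaces into Wiener classes were proved by Friz and Victoir [2] and by Liu, Prömel and Teichmann [6].

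### New results

For $1\le q<p$ put $\sigma=p/(p-q)$. Let $W$ be the piecewise linear function on $[0,\infty)$ with $W(n)=\sum_{j\le n}\lambda_j^{-\sigma}$ at the integers. Set
$$G=W^{1/\sigma},\qquad \Psi(x)=\sup_{n\ge0}\,\big(xG(n)-n\big),\qquad u=\Omega^{q-1}\Omega'.$$
Here $n$ is real. Restricting $n$ to integers changes $\Psi$ by at most $1$.

**Theorem 1.** *Let $\omega$ and $\Lambda$ be arbitrary and $1\le q<p$. Then $H_p^\omega\subset\Lambda BV^{(q)}$ if and only if*
$$\Omega(1)<\infty\quad\text{and}\quad\int_0^1\Psi(u(t))\,\kappa(t)\,dt<\infty. \tag{2}$$
*If $\Omega(1)<\infty$ and $\omega(t)/t$ is unbounded, then, with $f$ continuous and constants depending only on $p$ and $q$,*
$$\sup_{\|f\|_\omega\le1}v_{\Lambda,q}(f)^q\asymp\inf\Big\{\tau>0:\ \Psi\Big(\frac{u(1)}\tau\Big)+\int_0^1\Psi\Big(\frac{u(t)}\tau\Big)\kappa(t)\,dt\le1\Big\}. \tag{3}$$

In particular, $H_p^\omega\subset\Lambda BV$ if and only if $\Omega(1)<\infty$ and
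$$\int_0^1\max_{n=0,1,2,\dots}\bigg[\frac{\omega(t)}{t^{1+1/p}}\Big(\sum_{j\le n}\lambda_j^{-p'}\Big)^{1/p'}-n\bigg]\Big(1-\frac{t\omega'(t)}{\omega(t)}\Big)dt<\infty .$$
For $q\ge p$ the criterion is just $\Omega(1)<\infty$, by Terehin's estimate and Section 2.

The next theorem is the main tool. For numbers $y_j\ge0$ and $t_j>0$ write
$$K(\delta)=\Big(\sum_jy_j^p\min(1,\delta/t_j)^{p-1}\Big)^{1/p},\qquad0<\delta\le1.$$

**Theorem 2.** *Suppose that $\Omega(1)<\infty$ and $\omega(t)/t$ is unbounded. Let $(I_j)$ be a family and $t_j=|I_j|$.*

*(a) If $\|f\|_\omega\le1$, then $f$ has a continuous representative, and its increments $y_j=|f(I_j)|$ satisfy $K\le C_p\Omega$.*

*(b) Conversely, if numbers $y_j\ge0$ satisfy $K\le\Omega$, there is a continuous $f$ with $\|f\|_\omega\le C_p$ that vanishes at the endpoints of every $I_j$ and equals $y_j$ at its midpoint.*

Part (a) is a variant of Terehin's estimate. The new part is (b). Together they show that $(y_j)$ is the sequence of absolute increments of a function in $H_p^\omega$ over some family exactly when $K=O(\Omega)$ for some lengths with $\sum t_j\le1$.

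**Theorem 3.** *Let $\omega$ and $\Phi$ be arbitrary, and put $\Gamma(t)=\sup_{0<y\le1}(\Phi(y)-t)_+/y^p$. Then $H_p^\omega\subset V_\Phi$ if and only if*
$$\Omega(1)<\infty\quad\text{and}\quad\int_0^1\Gamma(t)\,\Omega(t)^{p-1}\Omega'(t)\,\kappa(t)\,dt<\infty. \tag{4}$$

For power smoothness the increments form exactly a Lorentz sequence space. Recall that $f\in B^\alpha_{p,\theta}$ means that $f\in L^p$ and $(2^{k\alpha}\omega(f;2^{-k})_p)_{k\ge0}\in\ell^\theta$. We write $y^*$ for the nonincreasing rearrangement of $y$.

**Theorem 4.** *Let $1/p<\alpha<1$, $1\le\theta\le\infty$ and $1/\mu=\alpha-1/p+1/\theta$. A nonnegative sequence $y$ equals $(|f(I_j)|)$ for some continuous $f\in B^\alpha_{p,\theta}$ and some family if and only if $(2^{i\alpha}y^*_{2^i})_{i\ge0}\in\ell^\mu$. Consequently,*
$$B^\alpha_{p,\theta}\subset\Lambda BV\iff\big(2^{i(1-\alpha)}/\lambda_{2^i}\big)_{i\ge0}\in\ell^{\mu'},$$
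*where $\mu'=\infty$ if $\mu\le1$.*

For $\theta=\infty$ the last condition is equivalent to (1), by monotonicity of $\Lambda$. This recovers Lind's theorem.

### Examples

Let $L=\log(1/t)$. The formulas for $\omega$ and $\Phi$ are meant near $0$, and those for $\Psi$ near $\infty$.

1. *The endpoint $\alpha=1/p$.* Let $\omega=t^{1/p}L^{-\beta}$ with $\beta>1$, and $\lambda_n=n^{1-q/p}$. Then $\Psi(x)\asymp x(\log x)^{1-q/p}$, $u\asymp t^{-1}L^{q(1-\beta)-1}$ and $\kappa\to1/p'$. So $H_p^\omega\subset\Lambda BV^{(q)}$ if and only if $\beta>1+1/q-1/p$.

2. *The endpoint $\alpha=1$.* Let $q=1$, $\omega=tL^\beta$ and $\lambda_n=\log^\gamma(n+1)$, with $\beta,\gamma>0$. Then $\Psi(x)\asymp x^p(\log x)^{-\gamma p}$ and $\kappa=\beta/L$. So $H_p^\omega\subset\Lambda BV$ if and only if $\gamma>\beta$. Omitting $\kappa$ would give the wrong threshold $\gamma>\beta+1/p$.

3. Let $1/p<\alpha<1$ and $\Phi(y)=y^{1/\alpha}\log^{-\gamma}(1/y)$. Then $\Gamma\asymp t^{1-\alpha p}L^{-\gamma\alpha p}$. So $\mathrm{Lip}(\alpha;p)\subset V_\Phi$ if and only if $\gamma>1/(\alpha p)$.

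The proofs are self-contained, but several devices are borrowed. The discretization in Section 2 goes back to Oskolkov [8]. Lemma 5 is standard in interpolation theory [1, 3]. The splitting in Section 3 is an explicit instance of Brudnyi–Krugljak $K$-divisibility [1]. Tents with heights extremal for Hölder's inequality, and the regularization of sequences in Section 6, are used as in [5].

In Sections 2–5, constants in $\lesssim$ and $\asymp$ depend only on $p$ and $q$.

## 2. Preliminaries

### Scaling

Since $W$ is concave and $W(0)=0$, we have $G(Mn)\le M^{1/\sigma}G(n)$ for $M\ge1$. Substitute $M^{p/q}n$ for $n$ in the definition of $\Psi$. Together with the convexity of $\Psi$ and $\Psi(0)=0$, this gives
$$M\Psi(x)\le\Psi(Mx)\le M^{p/q}\Psi(x)\qquad(M\ge1). \tag{5}$$

Functions in $V_\Phi$ are bounded, so we may replace $\Phi$ on $[1,\infty)$ by a supporting line at $1$ without changing $V_\Phi$. We do so, and from now on use
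$$\Gamma(t)=\sup_{y>0}\,(\Phi(y)-t)/y^p .$$
This changes $\Gamma$ by a bounded function, which does not affect (4). Now $\Gamma$ is finite, positive and convex on $(0,\infty)$. Since $\Phi(My)\ge M\Phi(y)$ for $M\ge1$,
$$\Gamma(t)\text{ is nonincreasing and }t^{p-1}\Gamma(t)\text{ is nondecreasing.} \tag{6}$$

Put $b(t)=\omega(t)/t$. This function is nonincreasing, and
$$\frac{\kappa(t)}t=-\frac{b'(t)}{b(t)},\qquad\Omega'(t)\kappa(t)=-t^{1/p'}b'(t),\qquad\Omega(t)\ge b(t)t^{1/p'}. \tag{7}$$

If $b$ is bounded, then $H_p^\omega=W_p^1\subset BV$, so all the embeddings hold. In this case $\Omega(t)=O(t^{1/p'})$ and $\Omega'(t)=O(t^{-1/p})$. By (5) and (6), the integrands in (2) and (4) are $O(\kappa(t)/t)$, which is integrable by (7). So Theorems 1 and 3 hold in this case. **From now on $b(t)\to\infty$ as $t\to0$.**

### Discretization

Let $\delta_0=1$. Let $\delta_{k+1}$ be the largest $t$ with $\omega(t)\le\omega(\delta_k)/2$ and $b(t)\ge2b(\delta_k)$. Write
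$$\omega_k=\omega(\delta_k),\qquad b_k=b(\delta_k),\qquad a_k=b_k\delta_k^{1/p'},\qquad A_k=\sum_{l\ge k}a_l .$$
Then $\omega_{k+1}\le\omega_k/2$, $b_{k+1}\ge2b_k$ and $\delta_{k+1}\le\delta_k/4$. Moreover, for every $k$,
$$\omega_{k+1}=\omega_k/2\quad\text{or}\quad b_{k+1}=2b_k. \tag{8}$$

For $\delta_{m+1}\le t\le\delta_m$ it follows that
$$\sum_kb_k\min(t,\delta_k)\asymp tb_m+\omega_{m+1}\asymp\omega(t).$$
Integrating against $t^{-1-1/p}dt$ gives
$$\Omega(t)\asymp\sum_kb_k\min(t,\delta_k)^{1/p'}\asymp b_mt^{1/p'}+A_{m+1}\qquad(\delta_{m+1}\le t\le\delta_m). \tag{9}$$
In particular, $\Omega(\delta_m)\asymp A_m$.

**Lemma 5.** *If $\|f\|_\omega\le1$, then $f=\mathrm{const}+\sum_{k\ge0}f_k$ in $L^p$, where $f_k\in W_p^1$, $\|f_k\|_p\le3\omega_k$ and $\|f_k'\|_p\le3b_k$. Conversely, if $f_k\in W_p^1$, $\|f_k\|_p\le\omega_k$ and $\|f_k'\|_p\le b_k$, then $\|\sum f_k\|_\omega\le6$.*

*Proof.* The means $T_hf=h^{-1}\int_0^hf(\cdot+s)\,ds$ satisfy $\|f-T_hf\|_p\le\omega(h)$ and $\|(T_hf)'\|_p\le b(h)$. By (8) we can choose $h_k\in\{\delta_k,\delta_{k+1}\}$ with $\omega(h_k)\le2\omega_{k+1}$ and $b(h_k)\le2b_k$. Put $h_{-1}=1$, so that $T_{h_{-1}}f$ is constant. Then $f_k=T_{h_k}f-T_{h_{k-1}}f$ has the stated properties.

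For the converse, let $\delta_{m+1}<t\le\delta_m$. Then
$$\omega\Big(\sum f_k;t\Big)_p\le t\sum_{k\le m}b_k+2\sum_{k>m}\omega_k\le2tb_m+4\omega_{m+1}\le6\omega(t).\qquad\square$$

A *tent* of height $z$ and base $\ell\le1$ is a periodic function whose graph over a period is an isosceles triangle of these dimensions, and which is zero elsewhere. Such a function $g$ satisfies
$$\|g\|_p^p\le z^p\ell,\qquad\|g'\|_p^p=2^pz^p\ell^{1-p}. \tag{10}$$

Suppose $\Omega(1)=\infty$, so that $\sum a_k=\infty$. Add the tents of height $a_k$ and base $\delta_k$ centred at $0$. By Lemma 5 the sum lies in $H_p^\omega$, and it is essentially unbounded. So none of the embeddings holds. **From now on $\Omega(1)<\infty$.**

## 3. Proof of Theorem 2

### Part (a)

Decompose $f$ as in Lemma 5, and put $g_k=|f_k|/\delta_k+|f_k'|$. Then $\|g_k\|_p\le6b_k$. If $x$ lies in an interval $J$ of length $\delta_k$, then
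$$|f_k(x)|\le\int_Jg_k\le\delta_k^{1/p'}\|g_k\|_{L^p(J)}. \tag{11}$$
Hence $\|f_k\|_\infty\le6a_k$, and $\sum f_k$ converges uniformly.

If $t_j>\delta_k$, apply (11) at both endpoints of $I_j$, with $J\subset I_j$. If $t_j\le\delta_k$, apply Hölder's inequality to $\int_{I_j}f_k'$. In both cases
$$|f_k(I_j)|\le2\min(t_j,\delta_k)^{1/p'}\|g_k\|_{L^p(I_j)}.$$
Since $\min(1,\delta/t_j)\min(t_j,\delta_k)\le\min(\delta,\delta_k)$, Minkowski's inequality and (9) give
$$K(\delta)\le12\sum_kb_k\min(\delta,\delta_k)^{1/p'}\lesssim\Omega(\delta).$$

### Splitting the indices

Partition $(0,1]$ into the sets
$$\mathcal P_k=\{t\in(\delta_{k+1},\delta_k]:b_kt^{1/p'}\ge A_{k+1}\},\qquad\mathcal Q_{k+1}=(\delta_{k+1},\delta_k]\setminus\mathcal P_k\qquad(k\ge0),$$
and put $\mathcal Q_0=\emptyset$. By (9),
$$\Omega(t)\lesssim b_kt^{1/p'}\ \text{ on }\mathcal P_k,\qquad\Omega(t)\lesssim A_k\ \text{ on }\mathcal Q_k. \tag{12}$$
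Let $P_k=\{j:t_j\in\mathcal P_k\}$ and $Q_k=\{j:t_j\in\mathcal Q_k\}$. Then $t_j\le\delta_k$ on $P_k$, and $t_j>\delta_k$ on $Q_k$.

If $K\lesssim\Omega$, then for all $k$
$$\sum_{j\in P_k}y_j^pt_j^{1-p}\lesssim b_k^p,\qquad\sum_{l\ge k}\sum_{j\in Q_l}y_j^p\lesssim A_k^p. \tag{13}$$
It suffices to check this for finite subsums. Apply $K(\delta)\lesssim\Omega(\delta)$ and (12), taking $\delta$ to be the smallest $t_j$ that occurs for the first sum, and the largest for the second.

Part (b) now follows from the next lemma.

**Lemma 6.** *Let $(I_j)$ be a family with lengths $t_j$. Let its index set be partitioned in any way into sets $P_k,Q_k$ $(k\ge0)$, with $t_j\le\delta_k$ on $P_k$ and $t_j\ge\delta_k/3$ on $Q_k$. If $y_j\ge0$ satisfy (13), there is a continuous $f$ with $\|f\|_\omega\lesssim1$ that vanishes at the endpoints of each $I_j$ and equals $y_j$ at its midpoint.*

*Proof.* Let $U_l=\{k\ge l:A_k\ge A_l/2\}$ and $s_l=\sum_{k\in U_l}a_k$. Then $s_l\ge A_l/2$. Define

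- $z_{jk}=y_j$ if $j\in P_k$;
- $z_{jk}=y_ja_k/s_l$ if $j\in Q_l$ and $k\in U_l$;
- $z_{jk}=0$ otherwise.

Then $\sum_kz_{jk}=y_j$.

Fix $k$, and let $l_0$ be the least $l$ with $k\in U_l$. We have $A_{l_0}\le2A_k$, and $s_l\ge A_k/2$ whenever $k\in U_l$. Therefore
$$\sum_l\sum_{j\in Q_l}z_{jk}^p\lesssim(a_k/A_k)^pA_{l_0}^p\lesssim a_k^p .$$
Every nonzero term in this sum has $t_j\ge\delta_k/3$. Adding the contribution of $P_k$, we get
$$\sum_jz_{jk}^p\min(t_j,\delta_k)^{1-p}\lesssim b_k^p .$$

Let $f_k$ be the sum over $j$ of the tents of height $z_{jk}$ and base $\min(t_j,\delta_k)$ centred at the midpoint of $I_j$. By (10), this sum converges in $W_p^1$, with $\|f_k'\|_p\lesssim b_k$ and $\|f_k\|_p\lesssim\delta_kb_k=\omega_k$. Also $\|f_k\|_\infty\lesssim a_k$. So $f=\sum f_k$ converges uniformly and takes the required values, and $\|f\|_\omega\lesssim1$ by Lemma 5. $\square$

### Inclusions are bounded

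Modifying a continuous function on a null set cannot decrease its variations, because endpoints can be approximated from inside each interval by unmodified points. So inclusions may be tested on continuous representatives.

The continuous $f\in H_p^\omega$ with $f(0)=0$ form a Banach space under $\|\cdot\|_\omega$, and point evaluations are bounded by part (a). Both $v_{\Lambda,q}$ and
$$|f|_\Phi=\inf\{c>0:v_\Phi(f/c)\le1\}$$
are suprema, over finite families, of continuous seminorms. By the uniform boundedness principle, each inclusion holds if and only if the corresponding seminorm is bounded on $\{\|f\|_\omega\le1\}$.

## 4. Proof of Theorem 1

Put $w_j=1/\lambda_j$ and $d_k=A_k^q-A_{k+1}^q$. Then
$$a_k^q\le d_k\asymp a_kA_k^{q-1}\asymp\delta_ku(\delta_k). \tag{14}$$
Define
$$S=\sup\Big\{\sum_kd_kG(n_k):\ n_k\in[0,\infty),\ \sum_kn_k\delta_k\le1\Big\}.$$
By the scaling of $G$, all $n_k\ge0$ satisfy
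$$\sum d_kG(n_k)\le S\max\Big(1,\sum n_k\delta_k\Big). \tag{15}$$
Steps 1 and 2 show that the left side of (3) is comparable to $S$. Steps 3 and 4 compute $S$.

### Step 1: upper bound

Let $\|f\|_\omega\le1$, let $(I_j)$ be a family, and put $y_j=|f(I_j)|$. Split the indices as in Section 3, so that (13) holds.

*The sets $P_k$.* Put $n_k=\sum_{j\in P_k}t_j/\delta_k$, so that $\sum n_k\delta_k\le1$. By Hölder's inequality and (13),
$$\sum_{j\in P_k}w_jy_j^q\lesssim a_k^q\Big(\sum_{j\in P_k}w_j^\sigma(t_j/\delta_k)^{\sigma q/p'}\Big)^{1/\sigma}\le d_kG(n_k).$$
The last step uses $\sigma q/p'\ge1$ and the inequality $\sum w_j^\sigma\xi_j\le W(\sum\xi_j)$ for $0\le\xi_j\le1$, which holds because $(w_j)$ is nonincreasing. So the sets $P_k$ together contribute $\lesssim S$.

*The sets $Q_k$.* Put $N_k=\sum_{l\le k}\#Q_l$ and $N_{-1}=0$. Then
$$\sum_kN_k\delta_k\le\tfrac43\sum_l\delta_l\,\#Q_l\le\tfrac43 .$$
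For each integer $i$ with $2^i<A_0$, let $k(i)$ be the largest $k$ with $A_k>2^i$. Let $R_i$ be the union of the $Q_k$ with $2^i<A_k\le2^{i+1}$. Then $\#R_i\le N_{k(i)}$, and $\sum_{R_i}y_j^p\lesssim2^{ip}$ by (13). Hölder's inequality gives
$$\sum_{j\in R_i}w_jy_j^q\lesssim2^{iq}G(N_{k(i)}).$$
With $\gamma_l=G(N_l)-G(N_{l-1})\ge0$, we obtain from (15)
$$\sum_i2^{iq}G(N_{k(i)})=\sum_l\gamma_l\sum_{i:\,2^i<A_l}2^{iq}\le2\sum_l\gamma_lA_l^q=2\sum_kd_kG(N_k)\le\tfrac83S.$$
Hence $v_{\Lambda,q}(f)^q\lesssim S$.

### Step 2: lower bound

Let $\sum n_k\delta_k\le1$. Put $N_k=1+\lfloor\max_{l\le k}n_l\rfloor$ and $N_{-1}=0$. Since $N_k\le1+\sum_{l\le k}n_l$, we have $\sum N_k\delta_k\le8/3$. So there is a family with $|I_j|=\delta_k/3$ for
$$j\in Q_k:=\{N_{k-1}+1,\dots,N_k\}.$$

Write $W_k=W(N_k)$. Define unit vectors $x^{(k)}\in\ell^p$ and a sequence $y$ by
$$x_j^{(k)}=w_j^{\sigma/p}W_k^{-1/p}\mathbf 1_{\{j\le N_k\}},\qquad y=\sum_ka_kx^{(k)}.$$
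Only the vectors $x^{(l)}$ with $l\ge k$ contribute to the coordinates $j>N_{k-1}$. Hence $\sum_{j>N_{k-1}}y_j^p\le A_k^p$. Lemma 6, with all $P_k$ empty, gives an $f$ with $\|f\|_\omega\lesssim1$ and increment $y_j$ on the left half of $I_j$. Since $1+\sigma q/p=\sigma$,
$$v_{\Lambda,q}(f)^q\ge\sum_jw_j^\sigma\Big(\sum_{k:\,N_k\ge j}a_kW_k^{-1/p}\Big)^q=\int_0^\infty\Big(\sum_{k:\,W_k\ge s}a_kW_k^{-1/p}\Big)^qds .$$

For $i\in\mathbb Z$ let $Z_i=\{k:2^i\le W_k<2^{i+1}\}$ and $B_i=\sum_{k\in Z_i}a_k$. Integrating over each $(2^{i-1},2^i]$ separately gives
$$v_{\Lambda,q}(f)^q\gtrsim\sum_i2^{i/\sigma}B_i^q\gtrsim\sum_i2^{i/\sigma}\Big(\sum_{l\ge i}B_l\Big)^q .$$
The second inequality holds because convolution with a summable geometric sequence is bounded on $\ell^q(\mathbb Z)$.

Since $(W_k)$ is nondecreasing, telescoping gives $\sum_{k\in Z_i}d_k\le(\sum_{l\ge i}B_l)^q$. Therefore
$$v_{\Lambda,q}(f)^q\gtrsim\sum_kd_kW_k^{1/\sigma}\ge\sum_kd_kG(n_k).$$

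### Step 3: duality

Let
$$D(\tau)=\sum_k\delta_k\Psi\Big(\frac{d_k}{\tau\delta_k}\Big),\qquad\tau_*=\inf\{\tau>0:D(\tau)\le1\},$$
with $\inf\emptyset=\infty$. By the definition of $\Psi$,
$$\tau^{-1}\sum d_kG(n_k)\le D(\tau)+\sum n_k\delta_k .$$
So $S\le2\tau_*$.

Conversely, suppose $S<\infty$. By (15), every finitely supported $(n_k)$ satisfies
$$\sum_k\big(d_kG(n_k)/S-n_k\delta_k\big)\le1 .$$
Maximizing each term separately gives $D(S)\le1$. Thus $\tau_*\le S\le2\tau_*$.

### Step 4: from the sum to the integral

Fix $\tau$. Put $F(t)=t\Psi(u(t)/\tau)$ and $d\rho=\kappa(t)\,dt/t=-d\log b$. By (5) and (14), $D(\tau)\asymp\sum_kF(\delta_k)$. We claim that
$$\sum_{k\ge0}F(\delta_k)\asymp F(1)+\int_0^1F\,d\rho. \tag{16}$$

Recall that $u(t)=b(t)t^{-1/p}\Omega(t)^{q-1}$. If $s\le t$ and $b(s)\le2b(t)$, then $u(s)\le2(t/s)^{1/p}u(t)$. For such $s$ and $t$, (5) gives
$$F(s)\le2^{p/q}(s/t)^{1-1/q}F(t)\le2^{p/q}F(t). \tag{17}$$

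For $k\ge1$, the set of $t\in[\delta_k,\delta_{k-1}]$ with $b(t)\ge b_k/2$ has $\rho$-measure $\log2$. So (17) gives $F(\delta_k)\lesssim\int_{\delta_k}^{\delta_{k-1}}F\,d\rho$. This proves one half of (16).

For the other half, let $t\in[\delta_{k+1},\delta_k]$ and use the alternative (8).

- If $b_{k+1}=2b_k$, the interval has $\rho$-measure $\log2$, and $F(t)\lesssim F(\delta_k)$ by (17).
- If $\omega_k=2\omega_{k+1}$, then $\Omega(t)\le\Omega(\delta_{k+1})+2pa_{k+1}\lesssim\Omega(\delta_{k+1})$. Hence $u(t)\lesssim(\delta_{k+1}/t)^{1+1/p}u(\delta_{k+1})$. By (5), $F(t)\lesssim(\delta_{k+1}/t)^{1/p}F(\delta_{k+1})$. Also $d\rho\le dt/t$.

In both cases $\int_{\delta_{k+1}}^{\delta_k}F\,d\rho\lesssim F(\delta_k)+F(\delta_{k+1})$. This proves (16).

Thus $D(\tau)$ is comparable, uniformly in $\tau$, to the expression inside the infimum in (3). By (5), both quantities decrease at least by the factor $M$ when $\tau$ is multiplied by $M\ge1$. So that infimum is comparable to $\tau_*$, which proves (3). By (5) again, it is finite exactly when (2) holds. $\square$

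## 5. Proof of Theorem 3

We use the following comparison principle, which follows from the layer-cake formula because $\Gamma$ is continuous and nonincreasing.

> If two measures satisfy $m_1((0,s])\le Cm_2((0,s])$ for all $s\le1$, then $\int\Gamma\,dm_1\le C\int\Gamma\,dm_2$.

Put $e_k=A_k^p-A_{k+1}^p\ge a_k^p$ and $E=\sum_ke_k\Gamma(\delta_k)$. We show that both the embedding and (4) are equivalent to $E<\infty$.

### Step 1: $E<\infty$ implies the embedding

Let $\|f\|_\omega\le1$ and $y_j=|f(I_j)|$. By the definition of $\Gamma$,
$$\sum_j\Phi(y_j)\le1+\sum_jy_j^p\Gamma(t_j).$$
Split the indices as in Section 3. By (6) and (13), $P_k$ contributes $\lesssim b_k^p\delta_k^{p-1}\Gamma(\delta_k)\le e_k\Gamma(\delta_k)$ to the last sum. On $Q_k$ we have $\Gamma(t_j)\le\Gamma(\delta_k)$. By (13) and the comparison principle, all the $Q_k$ together contribute $\lesssim E$. Hence $v_\Phi(f)\lesssim1+E$.

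### Step 2: the embedding fails if $E=\infty$

Since $\sum e_k<\infty$, we have $\Gamma(\delta_k)\to\infty$. Choose $y$ with $(\Phi(y)-\delta_k)/y^p\ge\Gamma(\delta_k)/2$, and round it up to an integer power of two, $\eta_k$. Then
$$\Phi(\eta_k)>\delta_k,\qquad\Phi(\eta_k)/\eta_k^p\ge2^{-p-1}\Gamma(\delta_k).$$
It follows that $\eta_k\to0$ and $\sum_ke_k\Phi(\eta_k)/\eta_k^p=\infty$.

Since $\Phi(y)\le y\Phi(1)$ for $y\le1$, we can fix $k_0$ so that the set $Y$ of distinct values $\eta_k$, $k\ge k_0$, satisfies $\sum_{\eta\in Y}\Phi(\eta)\le1/2$.

Let $M\ge1$ be arbitrary. Choose real numbers $\nu_k$ for $k\ge k_0$, only finitely many of them nonzero, with
$$0\le\nu_k\le e_k(M\eta_k)^{-p},\qquad\sum_k\nu_k\Phi(\eta_k)=1 .$$
We round these to integers without increasing any tail sum. For $k\ge k_0$ and $\eta\in Y$ put
$$X_k(\eta)=\sum_{l\ge k,\ \eta_l=\eta}\nu_l,\qquad n_k=\lfloor X_k(\eta_k)\rfloor-\lfloor X_{k+1}(\eta_k)\rfloor,$$
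and put $n_k=0$ for $k<k_0$. Telescoping gives $\sum_{l\ge k,\,\eta_l=\eta}n_l=\lfloor X_k(\eta)\rfloor$. Consequently
$$\sum_{l\ge k}n_l(M\eta_l)^p\le A_k^p\ \ (k\ge0),\qquad\tfrac12\le\sum_kn_k\Phi(\eta_k)\le1,\qquad\sum_kn_k\delta_k\le1 .$$

Apply Lemma 6 with $Q_k$ indexing $n_k$ intervals of length $\delta_k$, and with $y_j=M\eta_k$ on $Q_k$. We obtain $f$ with $\|f\|_\omega\lesssim1$ and $v_\Phi(f/M)\ge1/2$. By convexity, $|f|_\Phi\ge M/4$. Since $M$ is arbitrary, the embedding fails.

### Step 3: $E<\infty$ is equivalent to (4)

By (7), the measure in (4) is
$$dm=\Omega^{p-1}\Omega'\kappa\,dt=\Omega^{p-1}t^{1/p'}(-b')\,dt .$$

*Upper bound for $\int\Gamma\,dm$.* On the interval $\mathcal P_k$, (7) and (12) give $b(t)\lesssim b_k$. Using (6) and (12),
$$\int_{\mathcal P_k}\Gamma\,dm\lesssim b_k^{p-1}\delta_k^{p-1}\Gamma(\delta_k)\int_{\mathcal P_k}(-b')\,dt\lesssim a_k^p\Gamma(\delta_k).$$
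Let $\mathcal Q=\bigcup\mathcal Q_k$ and $\delta_{k+1}<s\le\delta_k$. By (12), $\Omega\lesssim A_{k+1}$ on $\mathcal Q\cap(0,s]$. Since $dm\le d(\Omega^p)$,
$$m(\mathcal Q\cap(0,s])\lesssim A_{k+1}^p\le\sum_{l:\,\delta_l\le s}e_l .$$
The comparison principle gives $\int_{\mathcal Q}\Gamma\,dm\lesssim E$. Altogether, $\int\Gamma\,dm\lesssim E$.

*Upper bound for $E$.* For $k\ge1$, (6) and (7) give
$$\int_{\delta_k}^{\delta_{k-1}}\Gamma\,dm\ge\delta_k^{p-1}\Gamma(\delta_k)\,\frac{b_k^p-b_{k-1}^p}p\gtrsim a_k^p\Gamma(\delta_k).$$
This controls the terms of $E$ with $k\ge1$ and $A_k\le2a_k$.

Each remaining $k\ge1$ has $A_k<2A_{k+1}$. Put $\Omega_0(s)=\int_0^s\Omega'\kappa\,dt\le\Omega(s)$. By (7),
$$\Omega_0(\delta_k)\ge\sum_{l>k}\delta_l^{1/p'}(b_l-b_{l-1})\ge A_{k+1}/2 .$$
So for each remaining $k$,
$$m((0,\delta_k])\ge\Omega_0(\delta_k)^p/p\gtrsim A_k^p=\sum_{l\ge k}e_l .$$
Apply the comparison principle to the measure with mass $e_k$ at each remaining $\delta_k$. Altogether, $E\lesssim e_0\Gamma(1)+\int\Gamma\,dm$. $\square$

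## 6. Proof of Theorem 4

Put $1/r=\alpha-1/p$, so that $1/\mu=1/r+1/\theta$. In this section, constants may depend on everything except the running indices.

### Increments satisfy the condition

Let $f\in B^\alpha_{p,\theta}$ be continuous, $y_j=|f(I_j)|$ and $t_j=|I_j|$. Fix $\beta\in(\alpha,1)$, and let $\omega$ be $t^\beta$ plus the least concave majorant of $\omega(f;t)_p$. Then $\|f\|_\omega\le1$ and $(2^{k\alpha}\omega(2^{-k}))\in\ell^\theta$. Convolution with a geometric sequence shows that $c_k=2^{k/r}\Omega(2^{-k})$ also defines an element of $\ell^\theta$.

Let $N_k=\#\{j:t_j>2^{-k}\}$. Then $\sum_k2^{-k}N_k\le2$. By Theorem 2(a),
$$\sum_{j>N_k}(y_j^*)^p\le\sum_{t_j\le2^{-k}}y_j^p\lesssim(c_k2^{-k/r})^p. \tag{18}$$
Put
$$\varepsilon_k=\sum_{l\ge0}2^{-|k-l|/2}\,2^{-l}(N_l+1),\qquad\nu_k=2^k\varepsilon_k .$$
Then $(\varepsilon_k)\in\ell^1$, $\nu_k\ge N_k+1$ and $\sqrt2\le\nu_{k+1}/\nu_k\le2\sqrt2$.

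For $2\nu_k\le n<2\nu_{k+1}$, (18) gives $n^{1/p}y_n^*\lesssim c_k2^{-k/r}$, and hence $n^\alpha y_n^*\lesssim c_k\varepsilon_k^{1/r}$. These ranges cover all large $n$, and each contains at most two powers of $2$. By Hölder's inequality, $(c_k\varepsilon_k^{1/r})\in\ell^\mu$. So $(2^{i\alpha}y^*_{2^i})\in\ell^\mu$.

### Every such sequence occurs

We construct $f$ vanishing on half of the period, where intervals for zero terms can be placed. So we may assume $y=y^*\ne0$. Put
$$s_i=\sum_{l\ge0}2^{-|i-l|/(2\mu)}\,2^{l\alpha}y_{2^l}.$$
Then $(s_i)\in\ell^\mu$ and $s_i\ge2^{i\alpha}y_{2^i}$. Let $\tau_i=c\,2^{-i}s_i^\mu$, with $c>0$ so small that $\sum2^i\tau_i\le1/2$. We have $\tau_{i+1}\le\tau_i/\sqrt2$.

Let $f_i$ be the sum of tents of base $\tau_i$ and heights $y_j$, $2^i\le j<2^{i+1}$. Place the bases, for all $i$, without overlap in half of the period. By (10),
$$\|f_i\|_p+\tau_i\|f_i'\|_p\lesssim\tau_i^{1/p}2^{-i/r}s_i\asymp\tau_i^\alpha s_i^{\mu/\theta}.$$
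The function $f=\sum f_i$ is continuous and has increment $y_j$ on the left half of the $j$-th base. Moreover,
$$2^{k\alpha}\omega(f;2^{-k})_p\lesssim\sum_is_i^{\mu/\theta}\min\big((2^k\tau_i)^\alpha,(2^k\tau_i)^{\alpha-1}\big).$$
The matrix of minima has bounded row and column sums, so it is bounded on $\ell^\theta$. Since $(s_i^{\mu/\theta})\in\ell^\theta$, we get $f\in B^\alpha_{p,\theta}$.

### The embedding criterion

By monotonicity,
$$\sum_j\frac{y_j^*}{\lambda_j}\asymp\sum_i\big(2^{i\alpha}y^*_{2^i}\big)\,\frac{2^{i(1-\alpha)}}{\lambda_{2^i}} .$$
For fixed $f$, the $\ell^\mu$ bound in the first part is uniform over families. Indeed, $\|(\varepsilon_k)\|_{\ell^1}$ and $\nu_0$ are bounded by absolute constants, and the terms with $n<2\nu_0$ satisfy $y_n^*\le2\|f\|_\infty$. So the stated condition is sufficient, by the rearrangement inequality and Hölder's inequality.

Conversely, let $x\in\ell^\mu$ be nonnegative, and put $y_j=\sum_{i:\,2^i\ge j}2^{-i\alpha}x_i$. This sequence is nonincreasing, and $(2^{i\alpha}y_{2^i})$ lies in $\ell^\mu$ and dominates $x$. By the second part, the embedding forces $\sum_ix_i2^{i(1-\alpha)}/\lambda_{2^i}<\infty$. As $x$ is arbitrary, $(2^{i(1-\alpha)}/\lambda_{2^i})\in\ell^{\mu'}$. $\square$
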